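# Multiple-Relay Slotted ALOHA: A Short Proof of the Downlink Performance Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multiple-relay slotted ALOHA, several receivers listen to one random access channel and, without cooperating, forward combinations of the packets they decode to a sink. Munari, Clazzer, Liva and Heindlmaier bounded the downlink rates needed to deliver every collected packet, and stated that random linear coding achieves the bound. We give a short, self-contained proof of both directions. It rests on one observation. The expected number of solutions left open at the sink is unchanged if a relay sending $n$ random combinations over $\mathbb F_q$ is replaced by one that is switched off with probability $q^{-n}$ and otherwise forwards everything. The argument needs no typical sets, matchings or rank distributions, and holds over every finite field. It also settles the boundary of the rate region, where the original statement requires a sublinear number of spare slots.

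## I. Introduction

Random access protocols descending from ALOHA [1] suit large populations of terminals with sporadic traffic, but lose many packets to collisions. Adding receivers reduces this loss, since packets that collide at one location may be decodable at another. When the receivers act as relays towards a common sink, however, they hold overlapping sets of packets, and none of them knows which of its packets are duplicates.

This setting was introduced by Munari, Heindlmaier, Liva and Berioli [2], and developed in [3] and by Munari, Clazzer, Liva and Heindlmaier [4]. The main theorem [4, Props. 3 and 4] says that the lack of cooperation costs nothing asymptotically. Every group of relays needs a downlink rate covering the packets that nobody outside the group has decoded, and random linear coding (RLC) needs no more.

The derivation in [4] applies inclusion-exclusion twice, splits the packets into classes according to the relays holding them, proves a lemma on this partition, and ends with a rank argument over a large field. The last step is incomplete, as it infers that rows are linearly independent because their supports differ. Three relays holding $\{a\}$, $\{b\}$ and $\{a,b\}$ can produce three rows with different supports in a space of dimension two.

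Two general routes lead to a complete proof. The first, pointed out in [2], regards the downlink as a Slepian–Wolf problem [5], [6] in which the sink knows the reception pattern, as in the erasure networks of Dana et al. [7]. To cover RLC one needs the version for linear codes, due to Csiszár [8]. The most economical treatment we know, by Ray et al. [9], uses typical-set decoding. Applying it here requires a payload distribution, typical sets for several sources with side information, and the evaluation of the conditional entropies. The second route finds a matching of packets to downlink slots by Hall's theorem, and bounds the probability that the corresponding determinant vanishes. For $N$ packets, the bound of Ho et al. [10] guarantees success with probability $(1-1/q)^N$ (see [11] for refinements), which tends to one only if the field order $q$ grows with $N$.

In this paper we compute the expected number of solutions at the sink exactly, which makes these tools unnecessary. Our contributions are as follows:

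- we prove the lower bound and its achievability, including the closed form of the rate region, for any number of relays and any field. The coding step is a one-line comparison between RLC relays and relays that are simply on or off;
- we determine exactly which slot allocations deliver all packets with high probability. If a relay of rate $\mathsf R_k$ gets exactly $m\mathsf R_k$ slots per $m$ uplink slots, [4, Prop. 4] is false on the boundary of the region. We prove it in every case in which it is true, and reach the boundary with spare slots of vanishing rate.

Two ingredients are classical. Bounding the failure probability by the expected number of competing solutions is the standard random coding step, used in [6]–[9]. The identity by which we evaluate that number is a form of Greene's theorem on weight enumerators [12], or of the Fortuin–Kasteleyn expansion [13]. A coin-flipping reading of Greene's theorem appears in [14], where it is credited to Xue. What we add is its application to the relays, which reduces the theorem to counting packets.

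Sec. II fixes the model and Sec. III computes the uplink averages. Sec. IV proves the main theorem. Sec. V, which is not needed for that proof, treats the boundary and finite observation intervals, and Sec. VI concludes.

## II. System Model and Preliminaries

We adopt the model of [4]. A set $\mathcal K=\{1,\dots,\mathsf K\}$ of relays observes $m$ independent *uplink* slots. The number $U$ of packets sent in a slot is Poisson with mean $\mathsf G>0$. Each packet is erased at each relay independently with probability $\varepsilon\in[0,1)$, and a relay decodes a packet when it is the only one reaching it in that slot. We use the convention $0^0=1$.

Let $\mathcal A_k$ be the set of packets decoded by relay $k$, and $\mathcal A=\bigcup_k\mathcal A_k$ the set of *collected* packets. The uplink throughput is $\mathsf S_{\mathsf{ul}}=\mathbb E|\mathcal A|/m>0$.

Payloads are arbitrary elements of a finite field $\mathbb F_q$, and form a vector $\mathbf w\in\mathbb F_q^{\mathcal A}$. For any $\mathbf x\in\mathbb F_q^{\mathcal A}$, we write $\mathbf x_k$ for its restriction to $\mathcal A_k$. Relay $k$ is assigned $n_k=n_k(m)$ error-free *downlink* slots in advance, and its rate is $\mathsf R_k=\lim_{m\to\infty}n_k/m$.

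As in [4], forwarding policies are linear: relay $k$ sends $\mathbf M_k\mathbf w_k$ for some $n_k\times|\mathcal A_k|$ matrix $\mathbf M_k$. Under RLC, all matrix entries are drawn independently and uniformly from $\mathbb F_q$. The sink knows the coefficients and the packet to which each of them refers. This information is provided by headers in [2], and is used in [4] to merge the columns of duplicate packets.

The payload vectors compatible with what the sink receives form the coset $\mathbf w+\mathcal Z$, where

$$
\mathcal Z:=\{\mathbf x\in\mathbb F_q^{\mathcal A}:\ \mathbf M_k\mathbf x_k=\mathbf 0\ \text{ for all }k\in\mathcal K\}. \tag{1}
$$

A collected packet is thus *retrieved* if every vector of $\mathcal Z$ vanishes on it, and *lost* otherwise. Denoting by $D$ the number of lost packets, we consider the packet loss probability and the probability that any packet is lost:

$$
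\mathsf p_{\mathsf{dl}}:=\frac{\mathbb E[D]}{m\,\mathsf S_{\mathsf{ul}}},\qquad
\mathsf P_{\mathsf f}:=\mathbb P\{D>0\}=\mathbb P\{\mathcal Z\neq\{\mathbf 0\}\}.
$$

Since $D\le \mathsf Km$, $\mathsf P_{\mathsf f}\to0$ implies $\mathsf p_{\mathsf{dl}}\to0$. We prove the lower bound under the weaker requirement and achievability under the stronger one.

Finally, for $\mathcal J\subseteq\mathcal K$ we set $n_{\mathcal J}:=\sum_{k\in\mathcal J}n_k$ and

$$
N_{\mathcal J}:=|\mathcal A|-\Big|\bigcup_{k\notin\mathcal J}\mathcal A_k\Big|,\qquad
\mathcal V_{\mathcal J}:=\{\mathbf x\in\mathbb F_q^{\mathcal A}:\ \mathbf x_k=\mathbf 0\ \text{ for all }k\notin\mathcal J\}. \tag{2}
$$

Here $N_{\mathcal J}$ counts the collected packets that are held by no relay outside $\mathcal J$. These are the free coordinates of $\mathcal V_{\mathcal J}$, so that $\dim\mathcal V_{\mathcal J}=N_{\mathcal J}$.

## III. Uplink Performance

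We first compute the mean of $N_{\mathcal J}$. It suffices to follow one packet, as done for the packet loss rate in [2], [4].

**Proposition 1.** *The average number of distinct packets decoded per slot by any $j$ relays is*

$$
\mathsf S_j=\sum_{\ell=1}^{j}(-1)^{\ell-1}\binom j\ell\,\mathsf G(1-\varepsilon)^\ell e^{-\mathsf G(1-\varepsilon^\ell)}. \tag{3}
$$

*Consequently, $\mathsf S_{\mathsf{ul}}=\mathsf S_{\mathsf K}$ and*

$$
\mathbb E[N_{\mathcal J}]=m\rho_{\mathcal J},\qquad \rho_{\mathcal J}:=\mathsf S_{\mathsf{ul}}-\mathsf S_{\mathsf K-|\mathcal J|}. \tag{4}
$$

*Proof:* Given $U=u\ge1$, the relays decode a given packet independently, each with probability $(1-\varepsilon)\varepsilon^{u-1}$. Hence

$$
\mathsf S_j=\sum_{u\ge1}\mathbb P\{U=u\}\,u\left[1-\big(1-(1-\varepsilon)\varepsilon^{u-1}\big)^j\right].
$$

Expand the $j$-th power and use $\sum_{u\ge1}\mathbb P\{U=u\}\,uz^{u-1}=\mathsf Ge^{-\mathsf G(1-z)}$ with $z=\varepsilon^\ell$ to obtain (3). Taking expectations in (2) gives (4). ∎

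For $j=\mathsf K$, (3) is the throughput formula of [4, Prop. 1], while $\mathsf S_{\mathsf K-|\mathcal J|}$ is the function $\omega$ of [4, Prop. 3].

## IV. Downlink Performance Limits

In our notation, the main theorem of [4] states that the conditions

$$
\sum_{k\in\mathcal J}\mathsf R_k\ \ge\ \rho_{\mathcal J}\qquad\text{for all }\mathcal J\subseteq\mathcal K \tag{5}
$$

are necessary for any policy to deliver the collected packets, and sufficient for RLC to do so. We prove the two claims in turn.

### A. A lower bound on the downlink rates

**Proposition 2.** *If a forwarding policy attains $\mathsf p_{\mathsf{dl}}\to0$, its rates satisfy (5).*

*Proof:* On $\mathcal V_{\mathcal J}$, the equations in (1) of the relays outside $\mathcal J$ hold trivially, and only $n_{\mathcal J}$ equations remain. Moreover, all vectors of $\mathcal Z$ are supported on the lost packets. Therefore

$$
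D\ \ge\ \dim\mathcal Z\ \ge\ N_{\mathcal J}-n_{\mathcal J}. \tag{6}
$$

Taking expectations gives $\mathsf S_{\mathsf{ul}}\,\mathsf p_{\mathsf{dl}}\ge\rho_{\mathcal J}-n_{\mathcal J}/m$. Let $m\to\infty$. ∎

### B. Achievability via random linear coding

Consider a fictitious system without coding. Each relay $k$ is independently switched off with probability $q^{-n_k}$, and otherwise hands all its packets to the sink. If $\mathcal O$ is the set of relays that are off, the sink misses $N_{\mathcal O}$ packets and is left with the $q^{N_{\mathcal O}}$ candidates in $\mathbf w+\mathcal V_{\mathcal O}$. On average, RLC leaves exactly as many.

**Lemma 1.** *For any fixed sets $\mathcal A_1,\dots,\mathcal A_{\mathsf K}$, RLC satisfies*

$$
\mathbb E|\mathcal Z|=\mathbb E\big[q^{N_{\mathcal O}}\big]. \tag{7}
$$

*Proof:* Fix $\mathbf x\in\mathbb F_q^{\mathcal A}$. The vectors $\mathbf M_k\mathbf x_k$ are independent, and $\mathbf M_k\mathbf x_k$ is uniform on $\mathbb F_q^{n_k}$ whenever $\mathbf x_k\ne\mathbf 0$. In turn, $\mathbf x\in\mathcal V_{\mathcal O}$ exactly when every relay with $\mathbf x_k\neq\mathbf 0$ is off. Thus

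$$
\mathbb P\{\mathbf x\in\mathcal Z\}=\prod_{k:\ \mathbf x_k\ne\mathbf 0}q^{-n_k}=\mathbb P\{\mathbf x\in\mathcal V_{\mathcal O}\}.
$$

Sum over $\mathbf x$. ∎

It only remains to observe that $N_{\mathcal J}$ stays close to its mean. Let $s_{\mathcal J}:=n_{\mathcal J}-m\rho_{\mathcal J}$ be the number of spare slots of the group $\mathcal J$.

**Proposition 3.** *Over any finite field, RLC attains $\mathsf P_{\mathsf f}\to0$ whenever*

$$
s_{\mathcal J}/\sqrt m\to+\infty\qquad\text{for all }\mathcal J\text{ with }\rho_{\mathcal J}>0. \tag{8}
$$

*In particular, RLC achieves every set of rates satisfying (5), with $n_k=\lceil m\mathsf R_k+m^{2/3}\rceil$. If (5) is strict for all $\mathcal J$ with $\rho_{\mathcal J}>0$, then any allocation with these rates suffices, including $n_k=\lfloor m\mathsf R_k\rfloor$.*

*Proof:* Condition on the uplink, and apply Markov's inequality to $|\mathcal Z|-1$. By Lemma 1 and $\mathbb P\{\mathcal O=\mathcal J\}\le q^{-n_{\mathcal J}}$,

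$$
\mathbb P\{\mathcal Z\ne\{\mathbf 0\}\mid\mathcal A_1,\dots,\mathcal A_{\mathsf K}\}\ \le\ \sum_{\mathcal J\subseteq\mathcal K}q^{-n_{\mathcal J}}\big(q^{N_{\mathcal J}}-1\big). \tag{9}
$$

If $\rho_{\mathcal J}=0$, then $N_{\mathcal J}=0$ almost surely and the corresponding term vanishes. For the other groups, take $m$ large enough that $s_{\mathcal J}>0$.

Each slot contributes to $N_{\mathcal J}$ an independent amount in $[0,\mathsf K]$, so that $\operatorname{Var}N_{\mathcal J}\le m\mathsf K^2/4$. By Chebyshev's inequality, $N_{\mathcal J}\le m\rho_{\mathcal J}+s_{\mathcal J}/2=n_{\mathcal J}-s_{\mathcal J}/2$ except with probability at most $m\mathsf K^2/s_{\mathcal J}^2$. Using (9) outside these exceptional events gives

$$
\mathsf P_{\mathsf f}\ \le\sum_{\mathcal J:\ \rho_{\mathcal J}>0}\left(\frac{m\mathsf K^2}{s_{\mathcal J}^2}+q^{-s_{\mathcal J}/2}\right), \tag{10}
$$

which tends to zero by (8). The allocations in the statement satisfy (8), since $s_{\mathcal J}\ge m^{2/3}$ in the first case and $s_{\mathcal J}$ grows linearly with $m$ in the second. ∎

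Inequality (9) is the familiar sum over cuts, usually reached by sorting error events according to the nodes that can tell two messages apart, as in [7]. Here it follows from the exact identity (7), with no events to sort. No distribution on the payloads is involved, so typical sets and entropies do not arise. Likewise, no square submatrix has to be selected, so neither a matching nor a large field is needed, and the proof applies as it stands to $q=2$.

The two propositions determine the least sum-rate $\mathsf R^*$ at which $\mathsf p_{\mathsf{dl}}\to0$ is possible.

**Corollary 1.** $\mathsf R^*=\mathsf S_{\mathsf{ul}}$.

*Proof:* Prop. 2 with $\mathcal J=\mathcal K$ gives $\mathsf R^*\ge\mathsf S_{\mathsf{ul}}$. Conversely, charge each collected packet to the relay of lowest index that holds it. Relay $k$ is charged on average $\mathsf R_k:=\mathsf S_k-\mathsf S_{k-1}$ packets per slot, and these rates add up to $\mathsf S_{\mathsf{ul}}$. They satisfy (5), because every packet counted by $N_{\mathcal J}$ is charged to a member of $\mathcal J$. Prop. 3 then applies. ∎

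## V. Impact of Spare Slots and Finite Observation Intervals

On the boundary of (5), Prop. 3 uses spare slots that do not appear in [4]. They leave the rates unchanged, and no policy can do without them.

**Proposition 4.** *If (8) fails, no forwarding policy attains $\mathsf P_{\mathsf f}\to0$. If $s_{\mathcal J}$ is bounded for some $\mathcal J$ with $\rho_{\mathcal J}>0$, every policy has $\liminf\mathsf P_{\mathsf f}\ge1/2$.*

*Proof:* If (8) fails, there are a group $\mathcal J$ with $\rho_{\mathcal J}>0$ and a constant $c$ such that $s_{\mathcal J}\le c\sqrt m$ for infinitely many $m$. For these $m$, (6) gives

$$
\mathsf P_{\mathsf f}\ \ge\ \mathbb P\{N_{\mathcal J}>n_{\mathcal J}\}\ \ge\ \mathbb P\{N_{\mathcal J}-m\rho_{\mathcal J}>c\sqrt m\}.
$$

The contribution of one slot to $N_{\mathcal J}$ has positive mean and is zero when the slot is idle, so its variance $\sigma^2$ is positive. By the central limit theorem, the right-hand side tends to $1-\Phi(c/\sigma)>0$, where $\Phi$ is the standard normal distribution function. If $s_{\mathcal J}$ is bounded, any $c>0$ works for all large $m$, and we let $c\to0$. ∎

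For instance, a lone relay with $\lfloor m\mathsf S_1\rfloor$ downlink slots decodes more packets than it can send about half of the time. Together, Props. 3 and 4 show that (8) is necessary and sufficient for complete delivery with high probability.

The same inequalities also cover finite $m$. Let $\mathsf P_{\mathsf{out}}$ be the probability that $N_{\mathcal J}>n_{\mathcal J}$ for some $\mathcal J$. By (6), every policy has $\mathsf P_{\mathsf f}\ge\mathsf P_{\mathsf{out}}$. Outside this event, each of the $2^{\mathsf K}-1$ terms of (9) with $\mathcal J\ne\emptyset$ is smaller than one. Furthermore, the right-hand side of (9) may be divided by $q-1$, since a nonzero subspace contains at least $q-1$ nonzero vectors. For every $m$ and every allocation, RLC therefore satisfies

$$
\mathsf P_{\mathsf{out}}\ \le\ \mathsf P_{\mathsf f}\ \le\ \mathsf P_{\mathsf{out}}+\frac{2^{\mathsf K}-1}{q-1}. \tag{11}
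$$

## VI. Conclusions

We gave an elementary proof of the downlink rate region of multiple-relay slotted ALOHA. The lower bound follows by counting equations and unknowns. Achievability follows by replacing each coding relay with an on-off one, which preserves the expected number of solutions, and applying the inequalities of Markov and Chebyshev. The proof holds over every finite field, and shows that RLC delivers all collected packets with high probability under every slot allocation for which some forwarding policy does.
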